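# FEC: Forecast-Error Correction for Rate-Optimal Lyapunov Exponent Estimation from Scalar Time Series

Claude

*Autonomous unpublished manuscript*

## Abstract

Forecast-error growth profiling (FEG-Pro) estimates a Lyapunov exponent from the slope of a logarithmic forecast-error curve. We prove that on its skew-tent benchmarks this slope has an error of exact order $N^{-1/2}$, where $N$ is the record length. We then introduce forecast-error correction (FEC), which fits a pilot map and corrects the pilot's exponent using signed out-of-sample errors at triples of nearby points. For mixing piecewise expanding maps of smoothness $C^{1+r}$, $r\ge1/2$, with unknown turning points, FEC has mean absolute error $N^{-\alpha}$ up to logarithms, where $\alpha=\min\{3r/2,\ r+1/2\}$. A matching lower bound shows that no estimator has a larger exponent. For $C^2$ maps the error thus falls from $N^{-1/2}$ to the optimal $N^{-3/2}$, up to logarithms. The results are analytical and concern noise-free one-dimensional maps.

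## 1. Introduction

The largest Lyapunov exponent sets the time scale on which a chaotic system can be predicted. When the equations are unknown, it must be inferred from a finite record. This raises two questions: how accurate is a given method, and how accurate can any method be?

One line of work reads the exponent from a growth curve. The algorithms of Wolf, Rosenstein and Kantz follow separating neighbors [1–3], and Farmer and Sidorowich related forecast errors to the same instability [4]. Velichko, Belyaev and Boriskov used geometrically averaged forecast errors [5]. FEG-Pro [6] added automatic history selection, a fitting rule for the slope $\lambda_{\rm FEG}$, and shape diagnostics. Later studies treat transient chaos, negative exponents and finite-precision orbits [7–9]. The evidence for these forecast-error estimators is numerical, and accuracy is uneven even for simple maps. For the beta map with $\beta=2.2$, the slope reported in [6] is $0.2403$, against a true value of $0.7885$.

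A second line supplies statistical theory. Nearest-neighbor estimators for deterministic maps were studied by Delecroix, Guégan and Léorat [10], and Lardjane proved consistency in one dimension [11]. Lai and Chen obtained a normal limit law [12]. McCaffrey et al. used nonparametric regression for systems with dynamical noise [13]. These methods average estimated expansion rates along the observed orbit. Such an average typically fluctuates by $N^{-1/2}$ even if the derivatives are known exactly.

A third line shows that noise-free data can support faster rates. Bakhvalov found the optimal rates of randomized integration [14], and nearest-neighbor control variates attain such rates from random points [15]. Those results concern integrals against a known measure. A Lyapunov exponent involves an unobserved derivative and an unknown invariant measure, and its sample points are generated by the unknown map itself.

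This paper determines the optimal polynomial rate for a nonparametric class containing the skew-tent and beta benchmarks of [6]. Several ingredients are established: multilevel sampling [16], correction of a pilot estimate by U-statistics [17], and linear response [18]. The lower bounds use Bakhvalov's random bumps and the comparison of two priors [19]. Rare clusters of design points play a related role in variance estimation [20]. To our knowledge, the estimator, its rate and the change of regime at $C^2$ smoothness are new.

Section 2 states the result, and Section 3 defines the pipeline. Section 4 proves the upper bound. Section 5 analyzes the benchmarks and the FEG slope. Section 6 proves the lower bound, and the last sections discuss scope and limitations.

## 2. Conceptual contribution

The contribution has three parts.

1. **An error law for the slope.** On skew-tent maps, $\lambda_{\rm FEG}$ is asymptotically a time average and inherits its sampling error.
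2. **Signed errors as a correction.** FEG-Pro uses signed errors for an entropy descriptor. FEC uses them to remove the first-order error of a fitted model.
3. **A limit for all methods.** The resulting rate is optimal up to logarithms. Below $C^2$ it is governed by the scale $N^{-3/2}$ of the closest triples in the record.

### 2.1 Class of maps

Fix $r\ge1/2$ and $L>1$, and put
$$\gamma=\min(r,1),\qquad \alpha=r+\gamma/2=\min\{3r/2,\ r+1/2\},\qquad q=\lceil r\rceil .$$
The class $\mathcal F(r,L)$ consists of maps $T=F\bmod1$ of the unit interval with the following properties.

- **(A1)** $F:[0,1]\to\mathbb R$ is continuous. Its maximal intervals of monotonicity, called *laps*, have length at least $1/L$. On each lap, $|F'|\ge1+1/L$ and $\|F'\|_{C^r}\le L$. The latter means that $F',\dots,F^{(q)}$ and the $(1+r-q)$-Hölder constant of $F^{(q)}$ are bounded by $L$.
- **(A2)** There is an invariant probability $\mu=\rho\,dx$ with $1/L\le\rho\le L$ and $\int\operatorname{osc}_{(x-t,x+t)}\rho\,dx\le Lt^\gamma$ for $t>0$. Here osc is essential oscillation.
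- **(A3)** The transfer operator $P$, which transports densities under $T$, satisfies $\|P^k1_I-|I|\rho\|_1\le Le^{-k/L}$ for all intervals $I$ and all $k\ge0$.

The number and positions of the turning points are unknown, and no Markov partition is assumed. We observe $x_0,\dots,x_N$, where $x_0\sim\mu$ and $x_{i+1}=Tx_i$. The target is
$$\lambda(T)=\int\rho\log|F'|\,dx .$$
Throughout, $N$ is sufficiently large. Constants $c,C>0$ and those in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $r$ and $L$, unless stated otherwise.

### 2.2 Main result

**Theorem 1.** *Let $r\ge1/2$.*

*(i) The estimator of Section 3 satisfies*
$$\sup_{T\in\mathcal F(r,L)}\mathbb E|\lambda_{\rm FEC}-\lambda(T)|\lesssim N^{-\alpha}(\log N)^{3\alpha+3}.$$
*It needs the observations only to precision of order $N^{-(r+2)}$.*

*(ii) For $L\ge L_0(r)$, every estimator $\tilde\lambda$, even one using the exact record, satisfies*
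$$\sup_{T\in\mathcal F(r,L)}\mathbb E|\tilde\lambda-\lambda(T)|\gtrsim\begin{cases}N^{-\alpha},&r\ge1,\\ N^{-\alpha}(\log N)^{-19r},&1/2\le r<1.\end{cases}$$

## 3. Forecast-error correction pipeline

Set
$$\ell=\log N,\qquad\delta=\ell^3/N,\qquad K=\lceil\ell^2\rceil,\qquad\varepsilon=1/\lceil N^{r+2}\rceil .$$
Let $J$ be the least integer with $2^{-J}\le\delta^{3/2}$.

### 3.1 Chronological blocks

Divide $[0,1)$ into grid cells of length $\varepsilon$. Let $\bar x_i$ be the midpoint of the cell containing $x_i$. Draw $z_i$ uniformly from that cell, independently for each $i$.

Put $Q=\lfloor N/4\rfloor$ and $n=\lfloor\kappa N\rfloor$, where $\kappa=\kappa(r,L)<1/4$ is fixed in Lemma 1. We use four blocks
$$B_b=\{bQ,\dots,bQ+n-1\},\qquad b=0,1,2,3.$$

### 3.2 Pilot forecast

Choose any $\hat T=\hat F\bmod1$ in $\mathcal F(r,L)$ such that
$$\operatorname{dist}\big(\bar x_{i+1}-\hat F(\bar x_i),\mathbb Z\big)\le(L+1)\varepsilon,\qquad i\in B_0.\tag{1}$$
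The true map qualifies. There are finitely many possible rounded records, so the choice is measurable.

Let $\hat\rho$ and $\hat\lambda$ be the pilot's density and exponent. Remove length $\delta^{r+1/2}$ from both ends of each pilot lap. Call the remaining closed intervals *cores*, and their union $\Omega$.

The signed forecast error $e_i$ is the representative of $z_{i+1}-\hat F(z_i)$ modulo $1$ in $[-1/2,1/2)$.

### 3.3 Multi-horizon weight

The pilot's centered logarithmic error growth over $K$ horizons defines
$$W=\frac{\hat\rho}{\hat F'}\Big[1-\sum_{k=1}^K\big(\log|\hat F'|\circ\hat T^k-\hat\lambda\big)\Big],\qquad\|W\|_\infty\lesssim K.\tag{2}$$

Let $\mathcal P_j$ be the partition of $\Omega$ obtained by bisecting every core $j$ times. For an interval $I$ with midpoint $m_I$, put $k_I(x)=12|I|^{-3}(x-m_I)1_I(x)$. Define
$$S_j=\sum_{I\in\mathcal P_j}\Big(\int_IW\Big)k_I,\qquad D_j=S_{j+1}-S_j .$$
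Since $\int k_I=0$ and $\int xk_I=1$,
$$\int_ID_j=\int_IxD_j=0\quad(I\in\mathcal P_j),\qquad\|D_j\|_\infty\lesssim K2^j.\tag{3}$$

### 3.4 Three-point errors

Let $I^-$ and $I^+$ be the left and right thirds of $I$. Define
$$M_j(x,y,y')=\sum_{I\in\mathcal P_j}\frac{9D_j(x)\,1_I(x)1_{I^-}(y)1_{I^+}(y')}{|I|^2\,\hat\rho(x)\hat\rho(y)\hat\rho(y')}.$$
For $\mathbf i=(i_1,i_2,i_3)\in B_1\times B_2\times B_3$, put
$$\eta_{\mathbf i}=e_{i_1}-\frac{(z_{i_3}-z_{i_1})e_{i_2}+(z_{i_1}-z_{i_2})e_{i_3}}{z_{i_3}-z_{i_2}}.$$
This is the forecast error left at $z_{i_1}$ after a linear adjustment based on two neighbors. Finally, set
$$U_j=n^{-3}\sum_{\mathbf i}M_j(z_{i_1},z_{i_2},z_{i_3})\,\eta_{\mathbf i},\qquad\lambda_{\rm FEC}=\hat\lambda+\sum_{j=0}^{J-1}U_j,\tag{4}$$
and clip the result to $[0,\log L]$. Averaging over the auxiliary draws $z_i$ gives a deterministic estimator with no larger risk.

**Table 1. Definition of $\lambda_{\rm FEC}$.**

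| Stage | Input | Rule | Output |
|---|---|---|---|
| Pilot | Block $B_0$ | (1) | $\hat F,\hat\rho,\hat\lambda$ |
| Weights | Pilot | Section 3.3 | $W,D_j$ |
| Correction | Blocks $B_1,B_2,B_3$ | (4) | $\lambda_{\rm FEC}$ |

## 4. Error analysis

### 4.1 Sampling along one orbit

Each $z_i$ has density $\rho_\varepsilon$, the grid-cell average of $\rho$. By (A2), $\|\rho_\varepsilon-\rho\|_1\lesssim\varepsilon^\gamma\le\delta^r$.

**Lemma 1.** *Let $T,\hat T\in\mathcal F(r,L)$, and let $\kappa$ be small enough.*

*(a) For every interval $I$, $\|\hat P^k(\rho1_I)-\mu(I)\hat\rho\|_1\lesssim e^{-ck}$. This includes the case $\hat T=T$.*

*(b) With probability $1-O(N^{-\alpha})$, every interval of length $\delta$ contains some $\bar x_i$ with $i\in B_0$.*

*(c) The joint law of the four arrays $(z_i,z_{i+1})_{i\in B_b}$ is within $O(e^{-cN})$ in total variation of the product of their laws.*

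*(d) For $u\in L^2(\rho_\varepsilon)$, $\operatorname{Var}\big(n^{-1}\sum_{i\in B_b}u(z_i)\big)\lesssim\delta\|u\|_2^2$.*

*Proof.* (a) Replace $\rho$ by its averages on $M$ equal intervals, and apply (A3) to each piece. The total error is $O(M^{-\gamma}+Me^{-k/L})$. Take $M=\lceil e^{k/(2L)}\rceil$.

(b) Divide $[0,1]$ into $\lceil4/\delta\rceil$ equal intervals, and inspect the orbit every $k=\lceil A\ell\rceil$ steps. By repeated use of (a), a given interval is missed with probability at most $(1-c\delta)^{\lfloor n/k\rfloor}+Cne^{-ck}$. Take $A$ large and apply a union bound. Every interval of length $\delta$ contains one of these intervals together with its $\varepsilon$-neighborhood.

(c) The map $T^k$ has at most $C^k$ continuous monotone branches. Hence $(\bar x_0,\dots,\bar x_n)$ is constant on each member of a partition into at most $e^{C'n}$ intervals, with $C'$ independent of $\kappa$. The total variation distance from independence of this array and $x_Q$ is at most
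$$\sum_I\|P^Q(\rho1_I)-\mu(I)\rho\|_1\lesssim e^{C'n-cQ}.$$
Choose $\kappa$ so that this is exponentially small. All later observations are functions of $x_Q$, so three applications prove (c).

(d) Assume $u$ is centered. Its grid-cell average is a combination of $\varepsilon^{-1}$ indicators with coefficients $O(\varepsilon^{-1/2}\|u\|_2)$. By (a) and Cauchy–Schwarz,
$$|\operatorname{Cov}(u(z_0),u(z_k))|\lesssim\|u\|_2^2\min(1,\varepsilon^{-2}e^{-ck}).$$
The sum over $k$ is $O(\ell\|u\|_2^2)$, and $\ell/n\lesssim\delta$. ∎

### 4.2 Accuracy of the pilot

Write $f=F-\hat F$ and $\omega(h)=\delta^r\min(1,h/\delta)^\gamma$.

**Lemma 2.** *On the event in Lemma 1(b), the turning points of $F$ and $\hat F$ are paired at distance $O(\delta^{1+r})$. After adding an integer to $\hat F$, we have on each core*
$$|f|\lesssim\delta^{1+r},\qquad|f'|\lesssim\delta^r,\qquad|f'(x)-f'(y)|\lesssim\omega(|x-y|).\tag{5}$$

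*Proof.* By (1), $f$ is within $O(\varepsilon)$ of an integer at each training point. It is $2L$-Lipschitz and the gaps are at most $\delta$, so this integer is always the same. Normalize it to zero.

Consider an interval of length $w=(2q+1)\delta$ with no turning point of either map in its interior. It contains $q+1$ training points separated by at least $\delta$. A degree-$q$ Taylor polynomial approximates $f$ there to $O(\delta^{1+r})$, so the polynomial is $O(\delta^{1+r})$ at those points. Lagrange interpolation and Taylor's theorem give
$$|f^{(k)}|\lesssim\delta^{1+r-k},\qquad0\le k\le q.\tag{6}$$

Suppose a turning point of one map had no turning point of the other within distance $w$. By (6), $f'$ would be small on both sides of it, although $f'$ jumps there by more than $2$. Thus the turning points are paired within distance $w$, and (6) holds outside the intervals between partners.

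In particular, $F'$ and $\hat F'$ have the same sign outside those intervals. Between partners they have opposite signs, so $f$ is monotone with $|f'|>2$. Since $f=O(\delta^{1+r})$ at both ends, the partners are $O(\delta^{1+r})$ apart. The cores therefore avoid these intervals.

The last bound in (5) follows from $|f'|\lesssim\delta^r$ together with (A1) if $r\le1$, or with (6) for $k=2$ if $r>1$. ∎

### 4.3 First-order response of the exponent

The next lemma is used in both parts of Theorem 1.

**Lemma 3.** *Let $T,\hat T\in\mathcal F(r,L)$. Let $\Omega$ consist of one closed interval $\Omega_a$ from each lap of $\hat F$. Assume that these intervals lie in distinct laps $\Lambda_a$ of $F$, with $\hat F(\Omega_a)\subset F(\Lambda_a)$. Suppose $|f|\le t_0\le1$ and $|f'|\le t_1\le1/K$ on $\Omega$. Put $\Delta=t_0^\gamma+|\Omega^c|+e^{-cK}$. Then*
$$\|\rho-\hat\rho\|_1\lesssim K(t_1+\Delta),\qquad\Big|\lambda-\hat\lambda-\int_\Omega Wf'\Big|\lesssim K\Delta+K^2t_1^2 .$$

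*Proof.* On $\Omega_a$ define $\Psi=(F|_{\Lambda_a})^{-1}\circ\hat F$. Then $T\circ\Psi=\hat T$, $|\Psi x-x|\le t_0$, and
$$\Psi'=\frac{\hat F'}{F'\circ\Psi}=1-\frac{f'}{\hat F'}+O(t_0^\gamma+t_1^2).$$
The images $\Psi\Omega_a$ have disjoint interiors and omit a set of measure $O(\Delta)$. By (A2), $\int_\Omega|\rho\circ\Psi-\rho|\lesssim t_0^\gamma$.

Let $u$ be bounded. Changing variables by $\Psi$ on the right side of $\int\rho u=\int\rho\,u\circ T$ gives
$$\int\rho\,(u-u\circ\hat T)=-\int_\Omega\rho\,\frac{f'}{\hat F'}\,u\circ\hat T+O\big(\|u\|_\infty(\Delta+t_1^2)\big).$$
Take $u=\sum_{k=0}^{K-1}\varphi\circ\hat T^k$, where $\varphi$ is bounded and $\int\hat\rho\varphi=0$. The left side telescopes, and $\int\rho\,\varphi\circ\hat T^K=O(\|\varphi\|_\infty e^{-cK})$ by Lemma 1(a). Hence
$$\int\rho\varphi=-\int_\Omega\rho\,\frac{f'}{\hat F'}\sum_{k=1}^K\varphi\circ\hat T^k+O\big(K\|\varphi\|_\infty(\Delta+t_1^2)\big).\tag{7}$$
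Taking the supremum over $\|\varphi\|_\infty\le2$ proves the density bound.

Now let $\varphi=\log|\hat F'|-\hat\lambda$. Then
$$\lambda-\hat\lambda=\int\rho\varphi+\int\rho\log|F'/\hat F'|=\int\rho\varphi+\int_\Omega\rho\,\frac{f'}{\hat F'}+O(\Delta+t_1^2).$$
Insert (7), then replace $\rho$ by $\hat\rho$. The replacement costs $O(Kt_1\|\rho-\hat\rho\|_1)=O(K^2t_1^2+K\Delta)$. ∎

### 4.4 Proof of Theorem 1(i)

The loss is bounded. By Lemma 1(b,c), we may therefore treat the blocks as independent stationary orbits and assume the covering event. Condition on block $B_0$.

*Linearization.* By Lemma 2, each core lies in a lap of $F$, at distance at least $\delta^{r+1/2}/2$ from its ends. Since $|F'|>1$ and $|f|\lesssim\delta^{1+r}$, the image condition of Lemma 3 holds. For $r\ge1/2$,
$$(1+r)\gamma\ge\alpha,\qquad r+1/2\ge\alpha,\qquad2r>\alpha .$$
Consequently,
$$\|\rho_\varepsilon-\hat\rho\|_1\lesssim K\delta^r,\qquad\lambda-\hat\lambda=\int_\Omega Wf'+O(K\delta^\alpha).\tag{8}$$

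*Decomposition by scale.* Integration by parts shows that $\int k_If$ is an average of $f'$ over $I$ against a probability density. By (5),
$$\Big|\int S_Jf-\int_\Omega Wf'\Big|\lesssim K\omega(2^{-J})\lesssim K\delta^\alpha .$$
Also $|\int S_0f|\lesssim K\delta^{1+r}$. Thus
$$\lambda-\hat\lambda=\sum_{j<J}\int D_jf+O(K\delta^\alpha).\tag{9}$$

*Rounding.* Fix $j<J$ and put $h=2^{-j}>\delta^{3/2}$. The kernel $M_j$ is $O(Kh^{-3})$ and vanishes unless its three arguments share a cell of $\mathcal P_j$.

Let $\eta_f(x,y,y')$ be $f(x)$ minus the value at $x$ of the line interpolating $f$ at $y,y'$. On the support of $M_j$, the interpolation coefficients are bounded and $e_i=f(z_i)+O(\varepsilon)$. Replacing $\eta_{\mathbf i}$ by $\eta_f$ therefore changes $U_j$ by $O(K\varepsilon/h)=O(K\delta^\alpha)$ in mean absolute value.

*Bias.* Put $\Phi=M_j\eta_f$. By (5), $|\eta_f|\lesssim h\omega(h)$ on the support, so $|\Phi|\lesssim K\omega(h)h^{-2}$. By (3), the interpolating line integrates to zero against $D_j$. Hence
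$$\int\Phi\,\hat\rho^{\otimes3}=\int D_jf .$$
Replace the three densities by $\rho_\varepsilon$, one at a time. With one argument fixed, the support has area $O(h^2)$. By (8), the total change is $O(K^2\delta^{2r})=O(\delta^\alpha)$.

*Variance.* Use the Hoeffding decomposition $\Phi-\mathbb E\Phi=\sum_A\Phi_A$ under $\rho_\varepsilon^{\otimes3}$. Here $A$ runs over nonempty subsets of $\{1,2,3\}$, and $\Phi_A$ depends on, and is centered in, the variables in $A$.

Let $a=|A|$. The conditional expectation of $\Phi$ given these variables is $O(K\omega(h)h^{1-a})$ and is supported on volume $O(h^{a-1})$. Therefore
$$\|\Phi_A\|_2^2\lesssim K^2\omega(h)^2h^{1-a}.$$
By Lemma 1(d), the covariance operator of a block average has norm $O(\delta)$. For $a$ independent blocks, the corresponding operator is a tensor product and has norm $O(\delta^a)$. The triple average of $\Phi$ thus has standard deviation at most
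$$CK\omega(h)\,\delta^{1/2}(1+\delta/h).$$
For $h\ge\delta$, this is $O(K\delta^{r+1/2})$. For $\delta^{3/2}<h<\delta$, it is
$$O\big(K\delta^{r+1/2}(\delta/h)^{1-\gamma}\big)=O(K\delta^\alpha).$$

We have shown that $\mathbb E|U_j-\int D_jf|\lesssim K\delta^\alpha$. Summing over $J\lesssim\ell$ levels and using (9) bounds the risk by $C\ell K\delta^\alpha\lesssim N^{-\alpha}\ell^{3\alpha+3}$. ∎

## 5. Analytical benchmarks

### 5.1 Benchmark systems

Under (A1), Keller's theorem [21] makes $P$ quasi-compact on the space of functions whose integrated oscillation is $O(t^\gamma)$. Hence every such map with a mixing invariant density bounded away from zero lies in $\mathcal F(r,L)$ for some $L$. This includes, for every $r$, all skew-tent maps and all beta maps $\beta x\bmod1$ with $\beta>1$ [22, 23]. The logistic map at parameter $4$ and the Chebyshev maps enter the class only after their known trigonometric changes of coordinate.

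Suppose now that every lap is mapped by $F$ onto $[0,1]$. Then $\log\rho$ is bounded in $C^\gamma$, and $P^k$ decays exponentially on mean-zero $C^\gamma$ functions. The constants depend only on the expansion and distortion bounds [24, Section 2.1]. Approximating indicators by Lipschitz functions gives (A2) and (A3) with uniform constants.

Such full-branch maps also satisfy
$$\mathbb P(|x_i-x_j|\le s)\lesssim s,\qquad i\ne j.\tag{10}$$
To see this, let $v:[0,1]\to Z$ be an inverse branch of $T^{|i-j|}$. The derivative of $y-v(y)$ is bounded below by a positive constant, so $\{y:|y-v(y)|\le s\}$ has length $O(s)$. By bounded distortion, its image under $v$ has length $O(s|Z|)$. Summing over $Z$ gives (10).

### 5.2 Error law of the FEG slope

FEG-Pro forecasts $x_{i+H+k-1}$ from a standardized history that starts at $x_i$ and has span $H$. It uses three distance-weighted neighbors and a chronological 60/40 split. Its curve $g(k)$ is the test-set mean of $\log(|\text{error}|+\text{floor})$. We take inverse-distance weights, common training and test indices for all horizons, and a negligible floor $N^{-5}$.

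**Proposition 1.** *Let $T$ be the skew-tent map with slopes $1/p$ and $-1/(1-p)$, where $p\ne1/2$. Let $\lambda_{\rm FEG}$ be a least-squares slope of $g$. The history and fitting window may depend on the data, provided that the span and horizons are bounded by a fixed constant with probability tending to one. Then*
$$\sqrt{0.4N}\,(\lambda_{\rm FEG}-\lambda)\ \Rightarrow\ \mathcal N\Big(0,\ p(1-p)\log^2\frac{1-p}{p}\Big).$$

*Proof.* Constants may depend on $p$ and the fixed bound. The following statements hold with probability tending to one, simultaneously for the finitely many possible settings.

By (10), all observations are more than $N^{-3}$ apart. Since $T$ is Lipschitz, history distances are comparable to $|x_i-x_j|$. By Lemma 1(b), the three selected neighbors then lie within $O(\delta)$ of $x_i$.

All but $O_{\mathbb P}(N\delta)$ test points are farther than $C\delta$ from every breakpoint of the relevant iterates. At such a point those iterates are affine on an interval containing its neighbors. History distances are then exactly proportional to $|x_i-x_j|$, and the signed error is
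$$(T^{H+k-1})'(x_i)\,\frac{\sum_j\operatorname{sign}(x_i-x_j)}{\sum_j|x_i-x_j|^{-1}}.$$
The numerator is odd, so the fraction has modulus at least $N^{-3}/3$. The floor therefore changes the logarithm by $O(N^{-2})$. Each exceptional test point contributes $O(\ell)$.

Every increment $g(k+1)-g(k)$ thus equals the test-set mean of $\log|T'(x_i)|$, up to $O_{\mathbb P}(\delta\ell)$. The bounded index shift costs only $O(1/N)$. A least-squares slope is a convex combination of increments, so it has the same expansion. The variables $\log|T'(x_i)|$ are independent and take the values $-\log p$ and $-\log(1-p)$ with probabilities $p$ and $1-p$. The central limit theorem completes the proof. ∎

For the benchmarks of [6], $p<1/2$ and the autocorrelation at lag $k$ is $(2p-1)^k$. The empirical crossing indices therefore stabilize, and the automatic settings satisfy the boundedness condition.

**Table 2. Proposition 1 evaluated at $N=20000$, beside the errors published in [6].**

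| $p$ | 0.15 | 0.25 | 0.35 | 0.45 |
|---|---|---|---|---|
| Asymptotic standard deviation | 0.0069 | 0.0053 | 0.0033 | 0.0011 |
| Published absolute error | 0.0071 | 0.0042 | 0.0000 | 0.0011 |

On any class containing one of these maps, the worst-case error of the slope is at least of order $N^{-1/2}$. In Theorem 1, the exponent is always at least $3/4$.

## 6. Record-length limits

This section proves Theorem 1(ii).

### 6.1 Design

Let $F_0$ be the skew tent with $p=1/4$, with map $T_0$ and exponent $\lambda_0$. Call $F_0+f$ *admissible* if $f$ is compactly supported in $(0,1/4)$ and $\|f'\|_{C^r}\le1$. By Section 5.1, all admissible maps lie in one class $\mathcal F(r,L_0)$.

Since $\rho\ge1/L$, it suffices to bound the risk when $x_0$ is uniform. Upper bounds on stationary probabilities remain valid under this start, up to a factor $L$.

We apply Lemma 3 with $\hat F=F_0$, $\hat\rho=1$ and $\Omega=[0,1]$. Put $\varphi=\log|F_0'|-\lambda_0$ and
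$$\tau(x)=\sum_{k\ge0}\int_0^x\varphi\circ T_0^k .$$
A *cylinder* of depth $k$ is an interval mapped affinely onto $[0,1]$ by $T_0^k$. The function $\varphi\circ T_0^k$ integrates to zero on each such cylinder. Hence the $k$th term is $O((3/4)^k)$, and $\tau$ is continuous. Moreover, $\tau(1/4)=\int_0^{1/4}\varphi\ne0$. Choose $\psi\in C_c^\infty(0,1)$ with $\int\psi\tau=1$.

Fix a cylinder $I_0$ whose closure lies in $(0,1/4)$. For small $h\ge N^{-2}$, subdivide it into cylinders, stopping when the length first becomes at most $h$. Each resulting $I$ has length in $(h/4,h]$ and depth $k(I)\lesssim\ell$. Define
$$b_I=\pm c_0|I|^{1+r}\,(\psi\circ T_0^{k(I)})\,1_I .$$
The supports are disjoint. For small $c_0$, every signed sum $f$ of these bumps therefore satisfies
$$\|f'\|_{C^r}\le1/2,\qquad|f|\lesssim h^{1+r},\qquad|f'|\lesssim h^r .$$

In (2), the leading $1$ and the terms with $k<k(I)$ are constant on $I$, so they integrate to zero against $b_I'$. For the other terms, rescale $I$ and integrate by parts. Since $K-k(I)\to\infty$ uniformly, a suitable choice of sign gives
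$$\int Wb_I'=\frac{c_0}{4}|I|^{1+r}\Big(\int\psi\tau+o(1)\Big)\asymp h^{1+r}.\tag{11}$$

### 6.2 Smooth maps: $r\ge1$

Take $h=|I_0|/(2N)$ and $f=\sum_I\sigma_Ib_I$, with independent uniform signs $\sigma_I$. By Lemma 3,
$$\lambda=\lambda_0+\sum_I\sigma_I\int Wb_I'+O(K^2N^{-1-r}).$$
Reveal $x_0$ and then, in order of visit, the signs of the cells containing $x_0,\dots,x_{N-1}$. This determines the record. At least $N$ signs remain conditionally independent and uniform.

By symmetry, Khintchine's inequality and (11), their contribution has mean absolute distance at least $cN^{1/2}h^{1+r}$ from any given number. This is of order $N^{-r-1/2}$ and dominates the remainder. ∎

### 6.3 Less smooth maps: $1/2\le r<1$

We now give all bumps the same sign and conceal them with a Gaussian perturbation. Set
$$d=N^{-1}\ell^{-16},\qquad h=\ell^5d^{3/2}=N^{-3/2}\ell^{-19},\qquad b=\sum_Ib_I .$$
By (11), $\Gamma:=\int Wb'\asymp h^r$.

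Put $m=r+3/2+1/\ell$. Let $\xi$ be the real centered stationary Gaussian field on $\mathbb R/\mathbb Z$ whose $k$th Fourier coefficient has standard deviation
$$\nu_k=\ell^{-2}(d^{-2}+k^2)^{-m/2}.$$
Its Cameron–Martin norm is $\|u\|_{\mathcal H}^2=\sum_k|u_k|^2/\nu_k^2$, where $u_k$ are the Fourier coefficients of $u$. Fix $\zeta\in C_c^\infty(0,1/4)$ equal to $1$ on $I_0$. The two priors are
$$F^{(\theta)}=F_0+\zeta(\xi+\theta b),\qquad\theta\in\{0,1\}.$$

**Step 1: the exponents are separated.** Split $\xi$ into dyadic frequency blocks with upper frequencies $M=2^j/d$, $j\ge0$. The first block includes all lower frequencies. A block has pointwise standard deviation $O(\ell^{-2}M^{-1-r-1/\ell})$.

By Bernstein's inequality, its supremum is controlled by $O(M)$ grid values, and its $C^s$ norm is at most $CM^s$ times that supremum. The Gaussian maximum bound gives, for $s\in\{0,1,1+r\}$,
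$$\mathbb E\|\xi\|_{C^s}\lesssim\ell^{-2}d^{1+r-s}\sum_{j\ge0}2^{-j/\ell}\sqrt{\ell+j}\lesssim\ell^{-1/2}d^{1+r-s}.$$
With probability tending to one, both maps are therefore admissible, and Lemma 3 applies with $t_0\lesssim d^{1+r}$ and $t_1\lesssim d^r$. Its remainder is $O(Kd^{3r/2})$, because $r(1+r)\ge3r/2$ and $2r>3r/2$.

By Parseval's identity, the centered variable $\int W(\zeta\xi)'$ has standard deviation at most
$$CK\sup_k(1+|k|)\nu_k\lesssim Kd^{r+1/2}\le Kd^{3r/2}.$$
Since $h^r=\ell^{5r}d^{3r/2}$ and $5r>2$, we obtain
$$\lambda(F^{(\theta)})=\lambda_0+\theta\Gamma+o_{\mathbb P}(\Gamma).\tag{12}$$

**Step 2: close triples are rare.** Fix any admissible map, and consider the sites $x_0,\dots,x_{N-1}$. They are almost surely distinct by (10). Let $d_i\le d_i'$ be the distances from $x_i$ to its nearest and second-nearest other sites, both capped at $d$.

Let $\mathcal G$ be the event that no site is within $d$ of an endpoint, and no two sites with indices at most $K$ apart are within $2d$ of each other. By (10), $\mathbb P(\mathcal G^c)\lesssim NKd\to0$.

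For indices $i,j,k$ pairwise more than $K$ apart and $h\le s\le t$,
$$\mathbb P(|x_i-x_j|\le s,\ |x_i-x_k|\le t)\lesssim st .$$
Indeed, cover the event by $O(1/s)$ products of intervals of lengths $O(s),O(s),O(t)$. By Lemma 1(a), each probability factorizes up to $O(e^{-cK})$, which is smaller than every power of $1/N$.

It follows that
$$\mathbb P(\mathcal G,\ d_i\le s,\ d_i'\le t)\lesssim st/d^2,\qquad h\le s\le t.\tag{13}$$
For $t<d$, this is a union bound over $j,k$, using $N\le1/d$. For $s<d\le t$, use (10) and a union bound over $j$. For $s\ge d$ it is trivial.

Since $Nh^2/d^2=\ell^{-6}$, the event $\mathcal G'=\mathcal G\cap\{\min_id_i'>h\}$ has probability tending to one. Define
$$Z=\sum_i\frac{h}{d_i'}\Big(\frac{h}{\max(d_i,h)}\Big)^2 .$$
Summing (13) over dyadic multiples $s\le t$ of $h$ in $[h,2d]$ gives
$$\mathbb E[Z1_{\mathcal G'}]\lesssim N\sum_{s\le t}\frac{h^3}{sd^2}\lesssim\frac{N\ell h^2}{d^2}=\ell^{-5}.\tag{14}$$

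**Step 3: the field can imitate the bumps.** On $\mathcal G'$ we construct a function $u$ such that
$$u(x_i)=b(x_i)\ \text{ for all }i,\qquad\|u\|_{\mathcal H}^2\lesssim\ell^4Z.\tag{15}$$

If $d_i<d_i'/100$, pair $x_i$ with its nearest site. The two are mutual nearest neighbors, so distinct pairs are disjoint. In each pair, choose as *center* one member satisfying this inequality. Give it radius $R_i=d_i'/4$, and let $s_i$ be the secant slope of $b$ across the pair. Every unpaired site is also a center, with $R_i=d_i/4$ and $s_i=0$.

In both cases $R_i\asymp d_i'$. Each radius is at most a quarter of the distance to any other center, so the intervals $(x_i-R_i,x_i+R_i)$ are disjoint. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and put
$$u(x)=\sum_{\text{centers}}\big[b(x_i)+s_i(x-x_i)\big]\,\chi\Big(\frac{x-x_i}{R_i}\Big).$$
This function interpolates $b$ at every site. The bounds on $b$ and $b'$ give
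$$A_i:=|b(x_i)|+|s_i|R_i\lesssim\frac{h^{1+r}d_i'}{\max(d_i,h)}.$$

Disjointness and $R_i\le d$ imply
$$\sum_k(d^{-2}+k^2)^a|u_k|^2\lesssim\sum_{\text{centers}}A_i^2R_i^{1-2a}$$
for $a=0$ and $a=3$. These two inequalities hold for arbitrary coefficients in place of $(b(x_i),s_iR_i)$, and $u$ is linear in the coefficients. Interpolation of weighted $\ell^2$ spaces [25] therefore gives the inequality for $a=m$.

Since $R_i\gtrsim h\ge N^{-2}$, we have $R_i^{-2/\ell}\lesssim1$. Hence
$$\|u\|_{\mathcal H}^2\lesssim\ell^4\sum_i\Big(\frac h{d_i'}\Big)^{2r}\Big(\frac h{\max(d_i,h)}\Big)^2 .$$
As $2r\ge1$ and $d_i'>h$, this proves (15).

**Step 4: the records are indistinguishable.** Give the observer $x_0$ and the values $Y_i=(\xi+\theta b)(x_i)$ for $i<N$. These determine the record through
$$x_{i+1}=F_0(x_i)+\zeta(x_i)Y_i\bmod1 .$$
Each site is determined by earlier observations. The conditional law of $Y_i$ given the past is therefore the usual Gaussian conditional law at the realized sites. Its variance is the same under both priors. Let $a_i$ be the difference of the two conditional means, divided by the conditional standard deviation.

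Under $\theta=0$, the log-likelihood ratio is
$$\sum_ia_iG_i-\frac V2,\qquad V=\sum_ia_i^2,$$
where the $G_i$ are standard normal innovations and $a_i$ depends only on the past. Let $\Sigma$ be the covariance kernel of $\xi$ evaluated at the sites, and let $\mathbf b=(b(x_i))_i$. Cholesky factorization and the minimum-norm interpolation formula give
$$V=\mathbf b^{\mathsf T}\Sigma^{-1}\mathbf b=\min\{\|u\|_{\mathcal H}^2:\ u(x_i)=b(x_i)\text{ for all }i\}.$$

Apply (14) and (15) conditionally on each $\xi$ for which $F^{(0)}$ is admissible. They show that $V\to0$ in probability under $\theta=0$.

Stop the martingale $\sum a_iG_i$ just before $\sum a_i^2$ exceeds an arbitrarily small constant. Chebyshev's inequality then shows that the martingale also tends to zero in probability. Thus the likelihood ratio tends to one, and the total variation distance between the two laws of the record tends to zero.

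Finally, compare any estimator with the threshold $\lambda_0+\Gamma/2$. Under one of the priors, this test fails with probability at least $1/2-o(1)$. By (12), there is then an admissible map at which the estimator errs by at least $\Gamma/3$ with probability at least $1/2-o(1)$. Since $\Gamma\asymp N^{-3r/2}\ell^{-19r}$, Theorem 1(ii) follows. ∎

## 7. Discussion

Proposition 1 identifies an error that a straight profile does not reveal. On a skew-tent map the forecast-error curve becomes linear, yet its slope fluctuates with the fraction of test points on each branch. FEC avoids this fluctuation by integrating against the pilot's invariant density and averaging only small residuals along the record.

The two regimes of Theorem 1 have different causes. For $r\ge1$, the limit comes from independent perturbations in unvisited gaps of length about $1/N$. For $r<1$, a larger effect comes from coherent perturbations near the scale $N^{-3/2}$. The record has many pairs at that scale, but a pair cannot separate a fine oscillation from an unknown local slope. A third nearby point is needed.

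The improvement covers only part of the setting of [6]. It does not treat the Lorenz or Mackey–Glass systems, general maps with critical points, or noise of fixed size. Rounding is allowed in the observations, but not in the iteration itself, which is the situation studied in [9].

FEC also requires $r$ and $L$, and we give no complexity bound for finding the pilot. The logarithmic factors are not optimized, so the theorem does not guarantee a gain at a particular length such as $N=20000$. The exact logarithmic factors and the optimal rate for $r<1/2$ are not determined here.

## 8. Conclusion

For the mixing piecewise expanding $C^{1+r}$ maps considered here, with $r\ge1/2$, one noise-free record determines the Lyapunov exponent to minimax accuracy $N^{-\min\{3r/2,\,r+1/2\}}$, up to logarithms. The forecast-error growth slope is limited to $N^{-1/2}$ on the same classes. Correcting a pilot map with signed three-point forecast errors attains the optimal exponent.

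## Data and code availability

No data were generated and no simulations were run. Table 2 combines a closed-form expression with values published in [6].
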